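# Critical branching processes in random environment without Spitzer's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact asymptotics of the survival probability of a critical branching process in an i.i.d. environment, with any finite number of types. We assume no moment or regularity condition on the norms of the mean matrices. Earlier results required Spitzer's condition for one type and, except for special families of matrices, more than two moments for several types. We also prove that Spitzer's condition is necessary and sufficient for regular variation of the survival probability with index in $(-1,0]$. The proof shows that the one-big-jump mechanism of Vatutin and Zheng for the steps of the associated walk has an analogue for its ladder times.

## 1. Introduction

### The problem

Fix $d\ge1$. Let $Q_1,Q_2,\dots$ be i.i.d. random $d$-tuples of probability laws on $\mathbb N_0^d$. Given this environment, individuals reproduce independently. An individual of type $i$ in generation $n-1$ has an offspring vector $\xi_n^i$ with law $Q_n^i$. The row vector $Z_n$ counts generation $n$, and $P_z$ is the annealed law when $Z_0=z$.

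Let $M_n$ be the mean matrix, with rows $E[\xi^i_n\mid Q_n]$. We assume throughout that its entries are positive and finite. Write $|\cdot|$ for the sum of the absolute values of the entries, $R_{j,k}=M_{j+1}\cdots M_k$, and $R_n=R_{0,n}$. The process is **critical** if
$$\limsup_n|R_n|=\infty\quad\text{and}\quad\liminf_n|R_n|=0\qquad\text{a.s.}\tag{C}$$
For $d=1$ this is the definition in [1]. A critical process dies out, and the basic problem is to find the asymptotics of $P_z(Z_n\neq0)$.

### Previous results

*One type.* Kozlov [12] and Geiger and Kersting [10] treated $\log M_1$ with finite variance. Afanasyev, Geiger, Kersting and Vatutin [1] proved, under a moment condition on the offspring, that
$$P_1(Z_n\ne0)\sim c\,P(R_1\ge1,\dots,R_n\ge1)$$
if Spitzer's condition $P(R_n>1)\to\rho\in(0,1)$ holds. Dong, Smadi and Vatutin [8] added a class of walks in the Cauchy domain of attraction, with $\rho\in\{0,1\}$. These proofs use regular variation of the right-hand side, which (C) does not imply.

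*Several types.* Le Page, Peigné and Pham [13] and Vatutin and Dyakonova [17] proved $P_z(Z_n\neq0)\sim c(z)n^{-1/2}$; the underlying fluctuation theory is in [15]. The weakest hypotheses I know are those of [14]. They include a moment of order $2+\delta$ for $\log|M_1|$, an irreducibility condition, and a deterministic bound on the ratios of the entries of $M_1$. To my knowledge, infinite variance has been treated only for matrices with a common deterministic eigenvector, where the associated walk has i.i.d. steps (see the account in [17]).

### New results

Put
$$\kappa_n=\frac{|M_n|}{\min_{i,j}M_n(i,j)},\qquad \zeta_n=\kappa_n+\frac{\max_iE[\,|\xi_n^i|^2\mid Q_n]}{|M_n|+|M_n|^2},$$
and drop the index when $n=1$. We use either of two conditions.

* **(V1)** For some $\delta>0$, the conditional moment $E[\zeta^\delta\mid |M|\,]$ is bounded.
* **(V2)** $E(\log|M|)^2+E(\log\zeta)^2<\infty$.

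Condition (V1) does not restrict the law of $|M|$. It holds, for example, for Poisson, geometric or uniformly bounded family sizes when $\kappa$ is bounded, as it always is for $d=1$. Condition (V2) is weaker than the hypotheses of [14]. Define
$$e_n=E\min(1,|R_1|,\dots,|R_n|),\qquad a_n=P(|R_n|>1).$$

**Theorem 1.** *Assume (C) and either (V1) or (V2). For every $z\ne0$ there is $\beta(z)\in(0,\infty)$ such that*
$$P_z(Z_n\ne0)\sim\beta(z)\,e_n .$$
*Given $Z_n\neq0$, the ratio $|Z_n|/|zR_n|$ converges in law to a random variable with values in $(0,\infty)$.*

The second theorem describes $e_n$. It concerns only the matrices. For $d=1$ it belongs to classical fluctuation theory [3, 5, 7].

**Theorem 2.** *Assume only (C).*

*(a) We have $e_{n+1}/e_n\to1$ and $\sum e_n=\infty$. For each nonzero row vector $v\geq0$, the ratio $P(|vR_k|\ge1,\ 1\le k\le n)/e_n$ has a finite limit. The limit is positive if all coordinates of $v$ are at least $3$, or if $d=1$ and $v=1$.*

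*(b) We have*
$$ne_n=\sum_{k=1}^na_ke_{n-k}+o(e_0+\dots+e_n).$$
*For $\rho\in(0,1]$, the sequence $e_n$ is regularly varying with index $\rho-1$ if and only if $n^{-1}\sum_{k\le n}a_k\to\rho$. These averages tend to $0$ if and only if $e_0+\dots+e_n$ is slowly varying.*

*(c) If $E(\log|M|)^2+E(\log\kappa)^2<\infty$, then $\sqrt n\,e_n$ has a limit in $(0,\infty)$.*

**Corollary 3.** *Assume the hypotheses of Theorem 1.*

*(i) If $d=1$, then $P_z(Z_n\ne0)\sim c(z)u_n$ with $c(z)>0$, where*
$$\sum_{n\ge0}u_ns^n=\exp\sum_{n\ge1}\frac{s^n}{n}P(R_n\ge1).$$

*(ii) Suppose that $\log|M|$ is attracted to a stable law of index $\alpha\in(0,1)\cup(1,2)$. Let $\rho$ be the mass that the corresponding strictly stable law gives to $(0,\infty)$. If $\rho>0$, then for every $d$ the sequence $P_z(Z_n\neq0)$ is regularly varying with index $\rho-1$.*

*(iii) Under (V2), $\sqrt n\,P_z(Z_n\ne0)$ has a limit in $(0,\infty)$.*

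**Example.** The decay covered by Theorem 1 can be very irregular. Take $d=1$ and Poisson offspring. Let $\log M$ equal $-1$ with probability $1/2$, equal $x_j$ with probability $2^{-j-1}/x_j$, and equal $0$ otherwise, where $1\le x_1<x_2<\cdots$. Its mean is zero, so (C) holds.

Replacing the steps larger than $x_j$ by $0$ gives a bounded walk with negative drift. For large $n_j$, that walk is nonnegative at time $n_j$ with probability at most $\exp(-n_j/\log n_j)$. Now choose $x_{j+1}\ge n_je^{n_j}$. Then $P_1(Z_n\neq0)=O(e^{-n/\log n})$ along $(n_j)$, although $\sum_nP_1(Z_n\ne0)=\infty$.

### An analogy and the method

Vatutin and Zheng [18] studied subcritical processes with heavy-tailed environments. They showed that survival is caused by one big jump of the walk at a bounded time, accompanied by an explosion of the population. Summing over the time of the jump gives the constant.

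A critical process observed at its descending ladder times is subcritical, but the intervals between observations have infinite mean. We show that these intervals always obey a one-big-jump principle: survival is caused by a single long excursion that starts at a bounded time (Lemma 7). The population explodes in that excursion. The resulting constant (6.3) has the same form as in [18].

In place of regular variation and the Wiener–Hopf factorization, we use the fact that the conditioned environment is asymptotically invariant under a shift to the previous ladder time. This extends an idea in Tanaka's construction of conditioned walks [16]. The decomposition at the minimum and the use of a limiting conditioned environment follow [1, 10, 12].

## 2. A priori estimates

### Notation

Condition (C) is in force from now on. The letter $C$ denotes constants that do not depend on $n$.

Extend the environment to an i.i.d. sequence $(Q_n,U_n)_{n\in\mathbb Z}$, where $U_n$ is uniform on $[0,1]$ and independent of $Q_n$. The $U_n$ serve only to break near-ties in Section 5. We work on the product space, with shift $\theta$. Let $\mathcal G_k$ be generated by the coordinates of index at most $k$. Thus $\theta^{-k}B$ is the event that $B$ occurs in the environment seen from time $k$.

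Put $c_n=\log\kappa_n$, $\lambda_{j,k}=\log|R_{j,k}|$ for $j<k$, and $\lambda_{j,j}=0$. Then $\lambda_{i,k}\le\lambda_{i,j}+\lambda_{j,k}$. Write
$$\lambda_k=\lambda_{0,k},\qquad \ell_n=\min_{0\le k\le n}\lambda_k,\qquad r_n(t)=P(\ell_n\ge-t),$$
so that $e_n=Ee^{\ell_n}$. If $i<j$ and all entries of $R_{i,j}$ are at least $e^a$, then
$$\log|vR_{i,k}|\ge\log|v|+a+\lambda_{j,k}\qquad(v\ge0,\ k\ge j).\tag{2.1}$$
Call a matrix *tame* if its entries lie in $[e^{-b},e^b]$, where $b\ge1$ is fixed so that $P(M\text{ is tame})\ge1/2$.

Let $\Delta_n$ be the diameter of $\{vR_n:v\ge0,v\ne0\}$ in Hilbert's projective metric. By Birkhoff's contraction theorem [6], a positive matrix has an image of finite diameter and contracts this metric by a factor less than $1$. Hence $\Delta_n\to0$ a.s. The diameter for a product is at most that for any consecutive subproduct.

It follows that, as $j\to-\infty$, the direction of $vR_{j,n}$ converges a.s. to a $\mathcal G_n$-measurable probability vector $X_n$ that does not depend on $v$. It satisfies $X_n=X_{n-1}M_n/|X_{n-1}M_n|$. Define $(S_k)_{k\in\mathbb Z}$ by $S_0=0$ and
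$$S_k-S_j=\log|X_jR_{j,k}|+U_k-U_j\qquad(j\le k).$$
Then $S_k\circ\theta^j=S_{j+k}-S_j$.

For a probability vector $x$ we have, coordinatewise, $xM\ge\mathbf 1M/\kappa$ and $xM/|xM|\ge\mathbf 1/\kappa$. Therefore
$$\lambda_{j,k}-1-\min(c_j,c_{j+1})\le S_k-S_j\le\lambda_{j,k}+1.\tag{2.2}$$
In particular $(S_k)_{k\geq0}$ oscillates. Finally, put
$$L_n=\min_{0\le k\le n}S_k,\qquad A_n=\{S_1>0,\dots,S_n>0\},\qquad p_n=P(A_n),\qquad \bar p_n=\sum_{k=0}^np_k .$$
By (2.2), $P(A_n\mid\mathcal G_0)\le r_n(1)$.

### Two lemmas

**Lemma 4.**

*(a) For each $t\ge0$ there are $m$ and an event $E_t\in\mathcal G_m$ of positive probability, on which $S_m$ is bounded, such that $E_t\cap\theta^{-m}\{\ell_n\ge-t\}\subset A_{m+n}$ for all $n$.*

*(b) For each $\varepsilon>0$, $\ r_n(t)\le C_\varepsilon e^{\varepsilon t}p_n$ for all $n,t\ge0$. In particular $p_n>0$.*

*(c) $\bar p_n\to\infty$.*

*(d) $n\,r_n(t)\le C(1+t)\bar p_n$ for all $n,t\geq 0$.*

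*Proof.* (a) For some $n$ we have $P(S_n>t+b+1)>0$. Split this event according to the last minimum of $S$ on $[0,n]$. By stationarity, $P(A_k,\ t+b+1<S_k\le t')>0$ for some $k$ and $t'$. Let $E_t$ be this event intersected with $\{M_{k+1}\text{ is tame}\}$, and let $m=k+1$. The inclusion follows from (2.1). It gives
$$r_n(t)\le p_n/P(E_t).\tag{2.3}$$

For the other parts, define
$$\tau=\min\{k:\lambda_k<-1\},\qquad H=\max_{0\le k<\tau}\lambda_k,$$
and the ladder times $\tau_0=0$, $\tau_{i+1}=\min\{k>\tau_i:\lambda_k<\lambda_{\tau_i}-1\}$. They are finite, and $\lambda_{\tau_i}=\ell_{\tau_i}\le-i$. By subadditivity, $\tau_{i+1}-\tau_i\le\tau\circ\theta^{\tau_i}$, and $\lambda_k\le\lambda_{\tau_i}+H\circ\theta^{\tau_i}$ for $\tau_i\le k<\tau_{i+1}$.

Since $\lambda_k>0$ infinitely often, the Borel–Cantelli lemma and the strong Markov property give
$$E\,G(H)=\infty,\qquad\text{where }G(t)=\sum_{i\ge0}P(\lambda_{\tau_i}\ge-t).\tag{2.4}$$

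(b) Since $G(t)\le1+t$, we have $EH=\infty$. So there is $a\ge1$ with $\frac12P(H>a+b)\ge e^{-\varepsilon a}$. Stop at the first $k<\tau$ with $\lambda_k>a+b$, and require the next matrix to be tame. By (2.1),
$$r_n(t)\ge\tfrac12P(H>a+b)\,r_n(t+a)\ge e^{-\varepsilon a}r_n(t+a)\qquad(t\ge1).$$
Iterate, and apply (2.3) with $t=1$.

(c) Let $N=N(t)=\min\{n:r_n(t)\le1/2\}$. If $\lambda_{\tau_{i+N}}\ge-t$, then $\lambda_{\tau_i}\ge-t$ and $\ell_N\circ\theta^{\tau_i}\ge-t$. Hence $P(\lambda_{\tau_{jN}}\ge-t)\le2^{-j}$, and so $G(t)\le2N(t)$. By (2.4),
$$\sum_{n\ge0}P(r_n(H)>1/2)=E\,N(H)=\infty.$$
Now stop at the first $k<\tau$ with $\lambda_k\ge0$ and $r_n(\lambda_k)>1/2$. Require that $M_{k+1}$ be tame and that $\ell_n\circ\theta^{k+1}\ge-\lambda_k$. Then $\ell_n\ge-b$. Thus $r_n(b)\ge\frac14P(r_n(H)>1/2)$, and (2.3) gives (c).

(d) Let $j=\lfloor t\rfloor+1$. Then $\ell_n\ge-t$ implies $\tau_j>n$, so
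$$nr_n(t)\le E(\tau_j\wedge n)\le jE(\tau\wedge n)=j\sum_{k<n}r_k(1)\le Cj\bar p_n.\qquad\square$$

**Lemma 5.** *For each $t\ge0$ there is $C$ such that, for all $n$ and all real $v$,*
$$\sum_{k=0}^nP(S_k-L_k\le t)\,p_{n-k}\le C,\tag{2.5}$$
$$\sum_{k=0}^nP(L_k\ge-t,\ v\le S_k\le v+1)\,p_{n-k}\le Cp_n.\tag{2.6}$$
*Moreover, $\inf_{k\ge0}S_{-k}=-\infty$ a.s.*

*Proof.* Place a product of large norm between two tame matrices. This shows that, for some $m$ and $a\geq0$, the following event has positive probability: all entries of $R_m$ are at least $e^{t+4}$, and all entries of $R_1,\dots,R_m$ are at least $e^{-a}$.

Let $\Gamma_n$ be its intersection with $\theta^{-m}\{\ell_n\ge-1\}$. Then $\Gamma_n$ is independent of $\mathcal G_0$, and $P(\Gamma_n)\ge p_n/C$. On $\Gamma_n$ we have $L_n\ge-a-1$, and $S_k\ge t+2$ for $m\le k\le n$.

Consequently, at most $m$ of the events $\{S_k-L_k\le t\}\cap\theta^{-k}\Gamma_{n-k}$, $0\le k\le n$, occur together. Taking expectations gives (2.5).

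Likewise, at most $m$ of the events $\{L_k\ge-t,\ v\le S_k\le v+1\}\cap\theta^{-k}\Gamma_{n-k}$ occur together. Each of them implies $L_n\ge-t-a-1$, which has probability at most $r_n(t+a+2)\le Cp_n$. This gives (2.6).

Finally, $P(S_k-L_k\le t)=P(\min_{0\le j\le k}S_{-j}\ge-t)$ is nonincreasing in $k$. By (2.5) it is at most $C/\bar p_k$, which tends to $0$. $\square$

## 3. The conditioned environment

Let $\mu_n=P(\,\cdot\mid A_n)$. We also write $\mu_n(F)$ for expectations. By Lemma 4,
$$\mu_n\le C_0P\quad\text{on }\mathcal G_0.\tag{3.1}$$
Define
$$\iota=\min\{k\ge1:S_{-k}<0\},\qquad T\omega=\theta^{-\iota(\omega)}\omega .$$
Then $T^j=\theta^{-\iota_j}$, where $\iota_1<\iota_2<\cdots$ are the strict descending ladder times of $(S_{-k})_{k\ge0}$. They are $\mathcal G_0$-measurable. By Lemma 5 they are finite, and $S_{-\iota_j}\to-\infty$ a.s. If $F$ is $\mathcal G_k$-measurable and $j\ge k\ge0$, then $F\circ T^j$ is $\mathcal G_0$-measurable.

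**Proposition 6.**

*(a) $p_{n+1}/p_n\to1$, and $\|T^j_*\mu_n-\mu_n\|_{TV}\to0$ for every $j$.*

*(b) There is exactly one $T$-invariant probability on $\mathcal G_0$ that is absolutely continuous with respect to $P$. Its density $h$ is at most $C_0$.*

*(c) There is a probability $P^+$ such that $\mu_n(F)\to E^+F$ for every $k$ and every bounded $\mathcal G_k$-measurable $F$.*

*(d) For all $v$ and $\varepsilon>0$,*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\mu_n\Big(\min_{K\le k\le n}S_k\le v\ \text{ or }\ \Delta_K>\varepsilon\Big)=0 .$$

*Proof.* (a) The event that $A_n$ occurs and the last minimum of $S$ on $[1,n]$ is at time $k$ equals $\theta^{-k}(\{\iota=k\}\cap A_{n-k})$. By stationarity, for every $F\ge0$,
$$E[F;A_n]=\sum_{k=1}^nE[F\circ T;\ \iota=k,\ A_{n-k}]\ \ge\ E[F\circ T;\ \iota\le n,\ A_{n-1}].\tag{3.2}$$
Taking $F=1$ and using (3.1) gives $p_n\ge p_{n-1}(1-C_0P(\iota>n))$. Since $p_n$ is nonincreasing, the ratio tends to $1$.

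As $A_n\subset A_{n-1}$, (3.2) also shows that $\mu_n$ dominates $T_*(1_{\{\iota\le n\}}\mu_n)$. So does $T_*\mu_n$. This common part has mass at least $1-C_0P(\iota>n)$. That proves the claim for $j=1$, and the general case follows by iteration.

(b) Let $\nu$ be such a probability, and let $F$ be bounded and $\mathcal G_0$-measurable. Put
$$\bar F=\limsup_N\frac1N\sum_{j<N}F\circ T^j .$$
The $T$-orbits of $\omega$ and $\theta\omega$ merge. Indeed, both contain $\theta^{-k}\omega$, where $k\geq1$ is the first index with $S_{-k}<\min(S_0,S_1)$. Thus $\bar F\circ\theta=\bar F$, and $\bar F$ is $P$-a.s. constant because $\theta$ is ergodic. By the ergodic theorem for $(T,\nu)$, $\nu(F)$ equals this constant. This proves uniqueness.

By (3.1), the densities of $\mu_n$ on $\mathcal G_0$ have weak-* limit points in $L^\infty(\mathcal G_0)$. By (a), each limit point is the density of a $T$-invariant probability. So $h$ exists, and the densities converge weak-* to $h$.

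(c) For bounded $\mathcal G_k$-measurable $F$, with $k\ge0$,
$$\mu_n(F)=\mu_n(F\circ T^k)+o(1)\longrightarrow E[h\cdot F\circ T^k].$$
These limits are consistent probabilities. Kolmogorov's extension theorem gives $P^+$.

(d) By (a) we may replace $\mu_n$ by $T_*^j\mu_n$. Suppose that $\omega\in A_n$ and $\iota_j(\omega)\le K$. Then, for $K\le k\le n$,
$$S_k(T^j\omega)=S_{k-\iota_j}(\omega)-S_{-\iota_j}(\omega)\ge-S_{-\iota_j}(\omega).$$
Also $\Delta_K(T^j\omega)\le\Delta_j(\theta^{-j}\omega)$, because $R_K(T^j\omega)$ contains $R_{-j,0}(\omega)$ as a subproduct. By (3.1), the upper limit in $n$ is at most
$$C_0\big[P(\iota_j>K)+P(-S_{-\iota_j}\le v)+P(\Delta_j>\varepsilon)\big].$$
Let $K\to\infty$ and then $j\to\infty$. $\square$

By (c), every a.s. finite $\mathcal G_k$-measurable variable is tight under $(\mu_n)$. By (c) and (d), $P^+$-a.s. we have $S_k>0$ for all $k\geq1$ and $S_k\to\infty$.

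## 4. One big jump of the ladder times

Let $\pi_n$ be the time of the last minimum of $S$ on $[0,n]$, and let $D_k=\{S_k=L_k\}=\theta^{-k}\{\iota>k\}$. Then
$$\{\pi_n=k\}=D_k\cap\theta^{-k}A_{n-k}.\tag{4.1}$$

**Lemma 7.** *We have $p_n/3\le e_n\le Cp_n$. For all $t,v\geq0$,*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\frac1{p_n}P\Big(\ell_n\ge-t;\ \ \kappa_1>K\text{ or }\min_{K\le k\le n}\lambda_k\le v\Big)=0.\tag{4.2}$$
*Furthermore,*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\frac1{p_n}E[e^{\ell_n};\pi_n\ge K]=0.\tag{4.3}$$

*Proof.* The lower bound follows from $p_n\le r_n(1)$. By Lemma 4(b),
$$E[e^{\ell_n};\ell_n\le-t]\le\sum_{i\ge0}e^{-t-i}r_n(t+i+1)\le Ce^{-t/2}p_n.\tag{4.4}$$
The case $t=0$ is the upper bound.

Let $B$ be the event in (4.2). On $E_t\cap\theta^{-m}B$, the event $A_{m+n}$ occurs, and either $\kappa_{m+1}>K$ or $\min_{m+K\le k\le m+n}S_k\le v+C$. The events $E_t$ and $\theta^{-m}B$ are independent. So (4.2) follows from Proposition 6(c) and (d).

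If $\pi_n\ge K$ and $c_0\le v$, then $\min_{K\le k\le n}\lambda_k\le v+1$ by (2.2). Also $E[e^{\ell_n};c_0>v]=P(c_0>v)e_n$. Together with (4.2) and (4.4), this bounds the left side of (4.3) by $Ce^{-t/2}+CP(c_0>v)$. Let $t,v\to\infty$. $\square$

**Proposition 8.** *Let $F_n$ be a function of $Q_1,\dots,Q_n$, nonincreasing in $n$, with $0\le F_n\le Ce^{\ell_n}$. Suppose that for every $k\ge0$*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\mu_n\big((F_{K+k}-F_{n+k})\circ\theta^{-k}\big)=0.\tag{4.5}$$
*Then, with $F_\infty=\lim F_n$,*
$$\frac{EF_n}{p_n}\longrightarrow\sum_{k\ge0}E^+[F_\infty\circ\theta^{-k};\ \iota>k]<\infty .$$

*Proof.* By (4.1),
$$E[F_n;\pi_n=k]=p_{n-k}\,\mu_{n-k}(F_n\circ\theta^{-k};\ \iota>k).$$
Divide by $p_n$. By (4.5) and Proposition 6(a) and (c), the result converges to the $k$-th term of the series. Lemma 7 allows us to sum over $k$. $\square$

**Proof of Theorem 2(a).** Take $F_n=e^{\ell_n}$, or $F_n=1\{|vR_j|\ge1,\ 1\le j\le n\}$. In the second case $F_n\le\max(1,|v|)e^{\ell_n}$.

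In either case, if the difference in (4.5) is nonzero, then $\lambda_{-k,j}\le c_{1-k}+C$ for some $j\in(K,n]$. Hence $S_j\le S_{-k}+c_{1-k}+C+1$. The right side is tight under $(\mu_n)$, so Proposition 6(d) gives (4.5). Thus both ratios $EF_n/p_n$ converge. In particular,
$$e_n\sim\beta_0\,p_n\qquad\text{with }0<\beta_0<\infty.\tag{4.6}$$
The statements about $e_n$ now follow from Proposition 6(a) and Lemma 4(c).

If all coordinates of $v$ are at least $3$, the probability in Theorem 2(a) is at least $r_n(1)\ge p_n$. If $d=1$ and $v=1$, it equals $r_n(0)$. Beginning with a fixed number of upward steps shows that $r_n(0)\ge r_n(1)/C$. $\square$

## 5. The rate of decay

### Decoupling at the minimum

Let $Y_n=(X_n,U_n)$. For a probability vector $x$, a number $u\in[0,1]$ and $y=(x,u)$, put $S^y_0=0$ and $S_k^y=\log|xR_k|+U_k-u$ for $k\ge1$. Define $A_n^y$ and $L_n^y$ from $S^y$. Given $\mathcal G_j$, the process $(S_{j+k}-S_j)_{k\ge0}$ has the law of $S^y$ with $y=Y_j$.

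We have $xM\le(1+\kappa|x-x'|)\,x'M$ and $xM\le\kappa\,x'M$. Hence
$$\sup_k|S_k^y-S_k^{y'}|\le\min(\kappa_1|y-y'|,\ c_1+1).\tag{5.1}$$
For $g:\mathbb R\to[0,1]$, let $h_n^g(y)=E[g(S^y_n);A_n^y]/p_n$. This is at most $C_0$.

**Lemma 9.** *The density $h$ is a continuous function $h(Y_0)$ of $Y_0$. For every $\varepsilon>0$ there is $N$ such that*
$$\big|h_n^g(y)-h(y)\,\mu_n(g(S_n))\big|\le\varepsilon$$
*whenever $n\ge N$, $g:\mathbb R\to[0,1]$ is $(1/N)$-Lipschitz, and $y$ is in the support of $Y_0$.*

*Proof.* We first show that
$$\lim_{\eta\to0}\limsup_{n\to\infty}\ \sup|h_n^g(y)-h_n^g(y')|=0,\tag{5.2}$$
where the supremum is over $1$-Lipschitz $g$ and $|y-y'|\le\eta$. Both $A_n^y$ and $A_n^{y'}$ imply $\ell_n\ge-1$. By (4.2) we may restrict to $\kappa_1\le B$, at the cost of a small multiple of $p_n$ when $B$ is large.

Let $\eta\le1/B$. By (5.1), the two values of $g$ differ by at most $B\eta$. If exactly one of the two events occurs, then $|S_k^y|\le B\eta$ for some $1\le k\le n$.

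* If $k\ge K$, this forces $\lambda_k\le2+\log B$. By (4.2), this is negligible for large $K$.
* The indices $k<K$ contribute at most $2KB\eta\,r_n(1)$, because $U_k$ is uniform and independent of the matrices.

Choosing $B$, then $K$, then $\eta$ proves (5.2).

Now take any sequence of pairs $(n,g)$ with $n\to\infty$ and $\operatorname{Lip}(g)\to0$. By (5.2) and the Arzelà–Ascoli argument, along a subsequence $h_n^g$ converges uniformly to a continuous function $\varphi$. For bounded $\mathcal G_0$-measurable $F$,
$$\mu_n(F\,g(S_n))=E[F\,h_n^g(Y_0)]\longrightarrow E[F\varphi(Y_0)].$$

The difference $S_n\circ T-S_n=S_{n-\iota}-S_n-S_{-\iota}$ is tight under $\mu_n$. Indeed, $\iota$ and $S_{-\iota}$ are tight, and for fixed $k$,
$$\mu_n(|S_n-S_{n-k}|>t)\le\frac{p_{n-k}}{p_n}P(|\lambda_k|+1+c_1>t).$$
So $g(S_n\circ T)-g(S_n)\to0$ in $\mu_n$-probability. By Proposition 6(a), the measure $\varphi(Y_0)\,dP$ on $\mathcal G_0$ is therefore $T$-invariant. By Proposition 6(b),
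$$\varphi(Y_0)=h\cdot E\varphi(Y_0)=h\cdot\lim\mu_n(g(S_n))\qquad\text{a.s.}$$
The choice $g\equiv1$ gives a continuous version of $h$. By continuity, the identity then holds on the whole support of $Y_0$. The lemma follows by contradiction. $\square$

**Lemma 10.** *For every $t\geq0$, $P(|\lambda_n|\le t)\to0$.*

*Proof.* We use Erdős's antichain argument [9]. Consider the event that all entries of $R_m$ are at least $e^t$, and the event $|R_m|\le e^{-t-1}$. Each has positive probability for some $m$, and hence for all multiples of that $m$. Fix a common $m$, and let $\nu^+,\nu^-$ be the two conditional laws of $R_m$. The law of $R_m$ dominates $q(\nu^++\nu^-)$ for some $q>0$.

We can therefore generate the successive blocks of length $m$ as follows. With probability $2q$ a block is *free*. For a free block we sample one matrix from each of $\nu^\pm$, and a fair coin selects one of them. Other blocks are sampled from the remaining part of the law.

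Changing a coin from $-$ to $+$ increases $\lambda_n$ by at least $2t+1$. Given everything except the coins, $\{|\lambda_n|\le t\}$ is thus an antichain. By Sperner's theorem its probability is at most $\binom{f}{\lfloor f/2\rfloor}2^{-f}$, where $f$ is the number of free blocks. Finally, $f\to\infty$ in probability. $\square$

### Proof of Theorem 2(b)

By (4.6), it suffices to prove the statements for $p_n$. Fix $\varepsilon>0$, take $N$ from Lemma 9, and let $g:\mathbb R\to[0,1]$ be $(1/N)$-Lipschitz. Primes denote an independent copy of the environment. Define
$$b_k(g)=\sum_{l+j=k}E\big[h(Y_l)\,g(S_l+S'_j);\ D_l,\ A_j'\big],\qquad I_n(g)=\sum_{j=0}^nE\big[g(S'_j+L_{n-j});\ A'_j\big],$$
$$\delta_k=\sum_{l+j=k}P(D_l)\,p_j\,(\varepsilon+C_01_{\{j<N\}}).$$
By (2.5) and $P(D_l)\to0$, we have $\limsup_k\delta_k\le C\varepsilon$, with $C$ independent of $\varepsilon$.

Decompose according to $\pi_k=l$ and apply Lemma 9 to the translates of $g$. This gives
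$$|Eg(S_k)-b_k(g)|\le\delta_k .$$
Decomposing $L_{n-j}$ in the same way gives
$$I_n(g)=\sum_{j+l+i=n}p_i\,E\big[h_i^{1}(Y_l)\,g(S'_j+S_l);\ D_l,\ A'_j\big],$$
where $h^1_i$ corresponds to the constant function $1$. Replacing $h_i^1$ by $h$ turns this sum into $\sum_kb_k(g)p_{n-k}$, with an error of at most $\sum_jp_j\delta_{n-j}$. Since $\bar p_n\to\infty$, we obtain
$$\limsup_{n\to\infty}\frac1{\bar p_n}\Big|I_n(g)-\sum_{k=0}^np_{n-k}\,Eg(S_k)\Big|\le2C\varepsilon.\tag{5.3}$$

Choose $t$ with $P(c_1+1>t)\le\varepsilon$. Take such functions $g^-\le1_{(t,\infty)}$ and $g^+\ge1_{[-t,\infty)}$, both equal to $1_{(0,\infty)}$ outside a compact set. By (2.2) and Lemma 10, $Eg^\pm(S_k)=a_k+o(1)$.

For $1\le j\le n$ we have $A_n=A_j\cap\{S_j+L_{n-j}\circ\theta^j>0\}$. Condition on $\mathcal G_j$, use $|L^y_{n-j}-L_{n-j}|\le c_1+1$, and sum over $j$. This gives
$$I_n(g^-)-1-\varepsilon\bar p_n\le np_n\le I_n(g^+)+\varepsilon\bar p_n .$$
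Since $\varepsilon$ is arbitrary, (5.3) yields
$$np_n=\sum_{k=1}^na_kp_{n-k}+o(\bar p_n).$$

Let $p(s)=\sum_{n\geq0} p_ns^n$ and $a(s)=\sum_{n\geq1} a_ns^n$. The last relation implies
$$(1-s)\frac{p'(s)}{p(s)}-(1-s)a(s)\longrightarrow0\qquad(s\uparrow1).$$
We now use Karamata's Tauberian theorem and the monotone density theorem [5, §1.7]. For $\rho\in[0,1]$, the following are successively equivalent:

1. $n^{-1}\sum_{k\le n}a_k\to\rho$;
2. $(1-s)a(s)\to\rho$;
3. $(1-s)p'(s)/p(s)\to\rho$;
4. $x\mapsto p(1-1/x)$ is regularly varying with index $\rho$;
5. $\bar p_n$ is regularly varying with index $\rho$.

Since $p_n$ is monotone, for $\rho>0$ the last statement is equivalent to regular variation of $p_n$ with index $\rho-1$. $\square$

### Proof of Theorem 2(c)

By (2.2), $S_1\in L^2$. Oscillation and the ergodic theorem give $ES_1=0$. We use Gordin's martingale method [11]. Put
$$\psi_n(x)=E\log|xR_n|=E\log\frac{|xR_n|}{|X_0R_n|}.$$
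The last logarithm is bounded in absolute value by $c_1$. It converges a.s., because it changes by at most $\Delta_n$ after time $n$. So $\psi_n$ converges to a bounded function $\psi$, and
$$\psi(x)=E\big[\log|xM|+\psi(xM/|xM|)\big].$$
Thus $\log|X_0R_n|+\psi(X_n)$ is a martingale with stationary ergodic increments in $L^2$. It differs from $S_n$ by a bounded amount. The variance $\sigma^2$ of its increments is positive, since $S$ is unbounded.

The invariance principle for such martingales [4, Theorem 23.1] and Doob's inequality give $a_n\to1/2$ and $E(S_n-L_n)\sim\sigma\sqrt{2n/\pi}$. By part (b) and Lemma 4(d),
$$r_n(t)\le C(1+t)p_n.\tag{5.4}$$

We now relate persistence to the expected extremum, as in [2]. Let $\Lambda_n=\min_{1\le k\le n}S_k$. Then
$$\Lambda_n^+=(S_n-L_n)-(S_{n-1}-L_{n-1})\circ\theta .$$
So $\sum_{k\le n}E\Lambda_k^+=E(S_n-L_n)$. The terms are nonincreasing, and therefore
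$$p_n\,\mu_n(\Lambda_n)=E\Lambda_n^+\sim\frac{\sigma}{\sqrt{2\pi n}}.$$
By Proposition 6, the law of $\Lambda_n$ under $\mu_n$ converges to that of $\inf_{k\ge1}S_k>0$ under $P^+$. These laws are uniformly integrable, because $\Lambda_n\le S_1$ and, by (5.4),
$$\mu_n(S_1;S_1>t)\le CE[S_1(2+S_1);S_1>t].$$
Hence $\mu_n(\Lambda_n)$ has a finite positive limit. Now use (4.6). $\square$

## 6. Proof of Theorem 1

Let $F_n$ be the probability, given the environment, that the process started from $z$ is alive at time $n$. Then
$$F_n\le\min_{k\le n}|zR_k|\le|z|e^{\ell_n}.$$
We verify (4.5) and show that the resulting limit is positive.

**Step 1: a variance bound.** Fix the environment, and start from a population $w\ne0$ at time $0$. The martingale $Z_kR_{k,n}\mathbf 1$, $0\le k\le n$, ends at $|Z_n|$. With $r=R_{k,n}\mathbf 1$, its $k$-th increment has variance at most
$$|wR_{k-1}|\,|r|^2\,\zeta_k(|M_k|+|M_k|^2).$$
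Also $|wR_n|\ge|wR_{k-1}|\,|M_k|\,|r|/\kappa_k$ and $|wR_{k-1}|\ge|w|e^{S_{k-1}-1}/\kappa_1$. Put
$$S_k^*=S_{k-1}+\log|M_k|,\qquad \eta_k=\zeta_k^3(e^{-S_{k-1}}+e^{-S_k^*}),\qquad \Xi_n=3\kappa_1\sum_{k=1}^n\eta_k .$$
We obtain
$$\frac{\operatorname{Var}(|Z_n|\mid Q)}{|wR_n|^2}\le\frac{\Xi_n}{|w|}.\tag{6.1}$$

**Step 2: $\Xi_n$ is tight under $\mu_n$.** Since $\kappa_1$ is tight, it suffices to treat $\sum_{k\le n}\eta_k$. By (2.2) and subadditivity,
$$A_n\subset B_k:=A_{k-1}\cap\{S_k^*+\ell_{n-k}\circ\theta^k\ge-1\}.$$

*Assume (V1).* We may take $\delta\le1$. Put $s=\delta/3$ and $\varphi_k=e^{-sS_{k-1}}+e^{-sS_k^*}$. Then $(\sum\eta_k)^s\le\sum\zeta_k^\delta\varphi_k$. By (V1), there is $a\geq0$ with $P(c_k\le a\mid|M_k|)\ge1/2$. The variable $\varphi_k1_{B_k}$ depends on $Q_k$ only through $|M_k|$. Hence
$$E[\zeta_k^\delta\varphi_k;A_n]\le CE[\varphi_k;B_k]\le2CE[\varphi_k;B_k,\ c_k\le a].$$
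On the last event, (2.1) gives $L_n\ge-t$ with $t=a+2$. Moreover $S_k^*\ge S_k-1$. Therefore
$$\begin{aligned}
\sum_{k=1}^nE[\zeta_k^\delta\varphi_k;A_n]&\le C\sum_{k=0}^nE[e^{-sS_k};L_n\ge-t]\\
&\le C\sum_{k=0}^nE\big[e^{-sS_k}r_{n-k}(S_k+t+1);L_k\ge-t\big]\\
&\le C\sum_{k=0}^np_{n-k}\,E[e^{-sS_k/2};L_k\ge-t]\ \le\ Cp_n .
\end{aligned}$$
The third inequality is Lemma 4(b). The last is (2.6), summed over unit intervals. Thus $\mu_n((\sum\eta_k)^s)\le C$.

*Assume (V2).* For $B\ge1$,
$$\mu_n\Big(\sum_k\eta_k>B\Big)\le\frac1{p_n}\sum_{k=1}^nE[\min(1,\eta_k/B);B_k].$$
Condition on $\mathcal G_k$ and apply (5.4). Then fix the value of $Q_k$, which is independent of $\mathcal G_{k-1}$, and sum over $k$ using (2.6). The right side is at most
$$C\,E\sum_{v=0}^\infty(3+v+\log|M|)^+\min\Big\{1,\frac{\zeta^3(1+|M|^{-1})e^{-v}}B\Big\}.$$
The sum is at most $C(1+\log\zeta+|\log|M||)^2$, which is integrable. By dominated convergence the bound tends to $0$ as $B\to\infty$. This proves tightness.

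By (6.1) and the second moment inequality, $F_n\ge1/(1+\Xi_n)$. Hence
$$\liminf_nEF_n/p_n>0.\tag{6.2}$$

**Step 3: the population explodes.** Fix $k$. The quantity in (4.5) is the probability, in an environment with law $\mu_n$, that a process started from $z$ at time $-k$ is alive at time $K$ and dead at time $n$. Up to $o(1)$, we may replace $\mu_n$ by $T_*^j\mu_n$.

Equivalently, we keep the law $\mu_n$, start the process at time $-k-\iota_j$, and ask that it be alive at time $K-\iota_j$ and dead at time $n-\iota_j$. For any $N$, one of the following must then occur.

* $\iota_j>K$. This has probability at most $C_0P(\iota_j>K)$.
* $0<|Z_0|\le N$. The conditional probability of this event, given the environment, is $\mathcal G_0$-measurable. Use (3.1) and sum over the values of $\iota_j\ge j$. This gives the bound $C_0\sum_{i\ge j}P_z(0<|Z_i|\le N)$.
* $|Z_0|>N$ and $Z_n=0$. By (6.1) and Chebyshev's inequality, this has probability at most $\mu_n(\min(1,\Xi_n/N))$.

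Under $P_z$ the process is a homogeneous Markov chain. It is absorbed at $0$ from every state, since $e_n\to0$. Its nonzero states are therefore transient, and $\sum_iP_z(0<|Z_i|\le N)<\infty$.

Choose $N$, then $j$, then $K$. All three bounds become small, which proves (4.5).

Let $\gamma$ be the vector of extinction probabilities in the environment $Q_1,Q_2,\dots$. Let $f_{-k,0}$ be the composition of the generating functions of $Q_{1-k},\dots,Q_0$. Proposition 8 now gives
$$\frac{P_z(Z_n\ne0)}{p_n}\longrightarrow\sum_{k\ge0}E^+\big[1-f_{-k,0}(\gamma)^z;\ \iota>k\big],\tag{6.3}$$
where $x^z=\prod_ix_i^{z_i}$. The limit is finite, and it is positive by (6.2). With (4.6), this proves the first assertion.

**Step 4: the population size.** Let $W_n=|Z_n|/|zR_n|$. Fix $K$ and a bounded measurable $\varphi\ge0$. Proposition 8 applies to $E[\varphi(W_K);Z_n\ne0\mid Q]$ for $n\ge K$, since its decrements are bounded by a multiple of those of $F_n$. The limit is countably additive in $\varphi$. So the law of $W_K$ given $Z_n\ne0$ converges to a law on $(0,\infty)$.

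It remains to show that for every $\varepsilon>0$
$$\lim_{K\to\infty}\limsup_{n\to\infty}P_z\big(|\log W_n-\log W_K|>\varepsilon\mid Z_n\ne0\big)=0.\tag{6.4}$$
Indeed, the conditional laws of $\log W_n$ then form a Cauchy sequence in the Prokhorov metric.

By (4.3) we may fix $\pi_n=k$. After relabelling $K$ and $n$, we are in the setting of Step 3, and must compare the normalized sizes at the times $i=K-\iota_j$ and $i=n-\iota_j$. Outside an event of small probability, survival implies $\iota_j\le K/2$ and $|Z_0|>N$.

For any $\eta>0$, (6.1) shows that at both times $|Z_i|/|Z_0R_i|$ is within $\eta$ of $1$, except with conditional probability at most $2\Xi_n/(N\eta^2)$. Put $v=zR_{-k-\iota_j,0}$. For $i\ge K/2$, the logarithm of $|Z_0R_i|/|vR_i|$ varies by at most $\Delta_{\lfloor K/2\rfloor}$. This is small by Proposition 6(d). Choosing $\eta$, $N$, $j$ and $K$ in this order proves (6.4). $\square$

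### Proof of Corollary 3

Part (i) follows from Theorems 1 and 2(a), together with Sparre Andersen's identity $u_n=P(R_1\ge1,\dots,R_n\ge1)$. Part (iii) follows from Theorems 1 and 2(c).

In (ii) condition (V2) fails, so (V1) holds and $\log\kappa\in L^2$. Let $\chi=E\log(|X_0M_1|/|M_1|)$. The martingale construction of Section 5 uses only the second moments and the zero mean. Applied to the matrices $e^{-\chi}M_n/|M_n|$, it gives
$$\lambda_n=\sum_{k=1}^n(\log|M_k|+\chi)+O_P(\sqrt n).$$
If $\alpha>1$, then (C) and the ergodic theorem force the summands to have mean zero. If $\alpha<1$, the term $n\chi$ is negligible under the stable norming. In both cases the error term is negligible, so $a_n\to\rho$. Apply Theorems 1 and 2(b). $\square$
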